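\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.9in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\sR}{{}^{\ast}\R}
\newcommand{\sC}{{}^{\ast}\C}
\newcommand{\del}{\partial}
\newcommand{\Lhat}{\widehat{L}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
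\newcommand{\DM}{\mathrm{DM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the boundedness of integrable connections\\
with bounded irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mochizuki's theorem that algebraic flat connections of bounded rank and irregularity form a bounded family, both as meromorphic objects and as $\cD$-modules. We need the formal structure of a connection only at the generic points of its polar divisor. We also recover the boundedness of holonomic $\cD$-modules with dominated characteristic cycles.
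\end{abstract}

\section{Introduction}

\subsection{Boundedness}

\subsubsection{Meromorphic flat bundles}

We work over an algebraically closed field $\K$ of characteristic $0$. Parameter varieties may be disconnected, and their points are closed points. Consider a connected normal projective variety $X$ and a hypersurface $H=\bigcup H_i$ with smooth complement. We write $X^{\circ}$ for the open set on which $X$ is smooth and $H$ is normal crossing. Its complement has codimension at least $2$.

A meromorphic flat bundle $(V,\nabla)$ on $(X,H)$ is an algebraic vector bundle with an integrable connection on $X\setminus H$, which we identify with its direct image on $X$. A lattice is a coherent $\cO_X$-submodule equal to $V$ on $X\setminus H$. For a tuple $\vm=(m_i)$ of non-negative integers, we put
\[
 \Omega_{\vm}=\Omega^1_{X^{\circ}}(\log H)\Bigl(\sum m_iH_i\Bigr).
\]
We write $\cC(X,H,r,\vm)$ for the class of $(V,\nabla)$ of rank at most $r$ having a lattice $L$ with $\nabla L\subset L\otimes\Omega_{\vm}$ on $X^{\circ}$. Answering a question of Esnault and Langer, Mochizuki proved the following two theorems \cite[Theorems 1.1 and 1.2, \S6.4, \S8.1]{Mochizuki}.

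\begin{thm}
\label{thm;mero}
There are a smooth variety $S$, a coherent reflexive sheaf $E$ on $S\times X$, and an integrable relative connection $\nabla:E\to E\otimes\Omega_{\vm}$ on $S\times X^{\circ}$ with the following properties.
\begin{itemize}
 \item $E$ is flat over $S$, and every fiber $E_s$ is reflexive.
 \item Each member of $\cC(X,H,r,\vm)$ has a Deligne-Malgrange lattice which is isomorphic, with its connection, to some $(E_s,\nabla_s)$.
\end{itemize}
\end{thm}

\begin{thm}
\label{thm;D}
Suppose that $X$ is smooth. There are a smooth variety $S$ and an $S$-flat coherent $\cD_{S\times X/S}$-module $\cM$ such that each member of $\cC(X,H,r,\vm)$ is isomorphic to some $\cM_s$ as a $\cD_X$-module.
\end{thm}

As noted in \cite{Mochizuki}, Theorem \ref{thm;D} gives a uniform bound for de Rham cohomology. For surfaces, such a bound had been obtained by Hu and Teyssier \cite{Hu-Teyssier}.

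\subsubsection{Holonomic $\cD$-modules}

Our method also gives the application in \cite[Theorem 1.5]{Mochizuki}. We write $\Ch$ and $\CC$ for the characteristic variety and the characteristic cycle.

\begin{thm}
\label{thm;CC}
Suppose that $X$ is smooth, and let $\Lambda$ be an effective conic Lagrangian cycle in $T^{\ast}X$. There are a smooth variety $S$ and an $S$-flat coherent $\cD_{S\times X/S}$-module whose fibers are, up to isomorphism, exactly the holonomic $\cD_X$-modules $M$ with $\CC(M)\leq\Lambda$.
\end{thm}

\subsection{Outline}

\subsubsection{The earlier proof}

By a theorem of Maruyama, the issue in Theorem \ref{thm;mero} is to bound $\ch_2$ of the Deligne-Malgrange lattice from below. The obstacle is the presence of turning points. For a single connection they can be removed by blowing up \cite{Kedlaya,Mochizuki-wild}. The proof in \cite{Mochizuki}, the only one known to us, makes this resolution uniform by means of wild harmonic bundles and a theory of meromorphic Lagrangian covers. It then computes Chern classes on the resolution, and develops families of $\cD$-modules attached to good lattices and of their extensions.

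We leave the turning points where they are. We use no resolution of turning points, no harmonic metrics, no Lagrangian covers and no Stokes structures.

\subsubsection{Outline for Theorem \ref{thm;mero}}

The essential case is that of a complex surface. Let $L$ be the Deligne-Malgrange lattice, and put $c=-\chi(L)$. For each component $D$ of $H$ and each exponent $\alpha$ along $D$, there is a subbundle of $L_{|D}$, of degree $n_{\alpha}$ say. Elementary modifications of $L$ show that $n_{\alpha}=o(c)$ if $c\to\infty$.

On the other hand, $\ch_2(L)$ is a sum of boundedly many residues, each depending on a bounded jet of the connection. We do not evaluate these residues. We only differentiate them, and integrability gives
\begin{equation}
\label{eq;idea}
 \delta c=\pm\sum_{D,\alpha}\alpha\,\delta n_{\alpha}.
\end{equation}
Here $\delta$ is any $\C$-linear derivation of an ultrapower of $\C$, in which unbounded sequences of integers become variables. Since $\re\alpha$ is bounded, (\ref{eq;idea}) is incompatible with $n_{\alpha}=o(c)$.

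\subsubsection{Outline for Theorems \ref{thm;D} and \ref{thm;CC}}

After a general linear symplectic change of variables, a holonomic module over a Weyl algebra is a flat bundle on affine space, with irregularity of order at most $2$ at infinity. Hence Theorem \ref{thm;mero} bounds all holonomic modules of bounded multiplicity. We pass to projective varieties by Jouanolou's device.

\begin{rem}
The uniform resolution and the relative statement for good connections {\rm\cite[Theorems 1.11 and 1.9]{Mochizuki}} are the intermediate steps which we bypass, and we do not reprove them. Our bound for $\ch_2$ is not effective.
\hfill\qed
\end{rem}

\subsubsection{Sources of the ideas}

The plan of applying Maruyama's theorem to Deligne-Malgrange lattices after restriction to a surface is taken from \cite{Mochizuki}. So is the slope estimate, which follows an argument familiar from \cite{Simpson}. No result of \cite{Mochizuki} is used. Lemma \ref{lem;variation} is an algebraic analogue of the rigidity of Chern-Simons invariants \cite{Cheeger-Simons} and of the variation formula of Kirk and Klassen \cite{Kirk-Klassen}; see also \cite{Bloch-Esnault}. Obtaining uniform bounds from ultrapowers is the method of \cite{Dries-Schmidt}. The change of variables in \S\ref{subsection;Weyl} is a global analogue of the generic position of Kashiwara and Kawai \cite{Kashiwara-Kawai}. The growth estimates in \S\ref{section;D} follow Bernstein \cite{Bernstein}.

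\section{Deligne-Malgrange lattices}

We assume $\K=\C$ until \S\ref{subsection;field}.

\subsection{Formal structure at the generic point of a divisor}

Let $D$ be a component of $H$, with function field $F$. We identify the completion of $\cO_{X,D}$ with $F\ps{t}$, and put $\vartheta=\nabla_{t\del_t}$. We call $(V,\nabla)$ \emph{unramified} along $D$ if, for a finite extension $F'/F$, the space $V\otimes F'\ls{t}$ has an $F'\ps{t}$-lattice $\bigoplus_q\Lhat_q$, indexed by elements $q\in t^{-1}F'[t^{-1}]$, with the following property.
\begin{itemize}
 \item $\nabla-dq$ is logarithmic on $\Lhat_q$, and the eigenvalues of its residue are complex numbers $\alpha$ with $0\leq\re\alpha<1$. We call them the \emph{exponents}.
\end{itemize}
We use the Hukuhara-Levelt-Turrittin theorem in the following standard form \cite{Levelt,Malgrange}. Here $r$ is the rank of $V$.
\begin{description}
 \item[(F1)] $V$ becomes unramified over any finite extension of $F\ls{t}$ whose ramification index is divisible by $r!$. The lattice $\bigoplus\Lhat_q$ is unique. Its intersection with $V\otimes F\ls{t}$ does not depend on the extension.
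 \item[(F2)] If $V$ is unramified, then $\bigoplus\Lhat_q=W\ps{t}$, where
 \[
  W=\bigoplus_{q,\alpha}W_{q,\alpha},\qquad
  W_{q,\alpha}=\Ker(\vartheta-t\del_tq-\alpha)^r\subset V\otimes F'\ls{t}.
 \]
 A subconnection is spanned by its intersections with the $W_{q,\alpha}$. In a \emph{normal basis}, that is, a union of $F'$-bases of the $W_{q,\alpha}$, the connection matrix is block diagonal of the form
 \begin{equation}
 \label{eq;normal}
  dQ+R\,\frac{dt}{t}+B .
 \end{equation}
 The entries of $R$ and $B$ lie in $F'$ and $\Omega^1_{F'/\C}$, respectively. On the block $(q,\alpha)$, the matrix $Q$ is the scalar $q$, and $R-\alpha$ is nilpotent.
\end{description}
In (F2), by Galois descent, we take for $F'$ the field generated over $F$ by the coefficients of the $q$. It is a Galois extension whose degree divides $r!$.

The \emph{Deligne-Malgrange lattice} $V^{\DM}$ is the reflexive lattice whose completion at each $D$ is the intersection in (F1). By uniqueness, its counterpart over a Galois extension of $F\ls{t}$ is Galois stable. Hence, for any finite extension, both the inclusion and the trace respect these lattices.

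\begin{lem}
\label{lem;pole}
Let $m\geq0$. If some $\cO_{X,D}$-lattice of $V$ is stable under $t^m\nabla_{\xi}$ for all logarithmic vector fields $\xi$, then so is the stalk of $V^{\DM}$ at the generic point of $D$.
\end{lem}
\pf
We pass to an extension $F'\ls{t^{1/e}}$ as in (F1). The operator $t^m\vartheta$ preserves a lattice, so its iterates on any vector have bounded pole order. It multiplies an eigenvector of $R$ in $W_{q,\alpha}$ by $t^m(t\del_tq+\text{constant})$. Hence $t^mq$ has no pole, and the claim follows from (\ref{eq;normal}).
\hfill\qed

\subsection{First Chern classes and slopes}
\label{subsection;slopes}

Suppose that $X$ is smooth of dimension $n$, and that $H$ is simple normal crossing. We fix a very ample line bundle $\cO_X(1)$ with class $\omega$, and positive integers $r$ and $N$. Let $\cU$ be the class of $(V,\nabla)$ of rank $r$ which are unramified along every component of $H$, and for which $L=V^{\DM}$ satisfies $\nabla L\subset L\otimes\Omega^1_X(NH)$. A number attached to $V$ is called bounded if it is bounded as $V$ runs through $\cU$.

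\begin{lem}
\label{lem;slope}
The class $c_1(L)\in H^2(X,\R)$ takes finitely many values, and the slopes $\mu_{\max}(L)$ and $\mu_{\min}(L)$ are bounded.
\end{lem}
\pf
Let $L'\subset L$ be a saturated subsheaf preserved by $\nabla$. By (F2), the residue $\rho_i$ of the connection of $\det L'$ along $H_i$ is a sum of at most $r$ exponents. The residue theorem for flat line bundles (see \cite{Pereira}) gives $c_1(L')=-\sum\rho_i[H_i]$ in $H^2(X,\C)$. Taking real parts, we obtain $c_1(L')\in-\sum[0,r]\cdot[H_i]$. In particular $\mu(L')\leq0$. For $L'=L$ we obtain the first claim, because $c_1(L)$ is integral.

Fix an injection $\Omega^1_X(NH)\subset\cO_X(k)^{\oplus n}$ with $k>0$, and put $\gamma=\deg\cO_X(k)$. Let $L_1\subset\cdots\subset L_s=L$ be the Harder-Narasimhan filtration, with slopes $\mu_1>\cdots>\mu_s$. If $\mu_j-\mu_{j+1}>\gamma$, the $\cO_X$-linear map $L_j\to(L/L_j)\otimes\Omega^1_X(NH)$ induced by $\nabla$ vanishes. Take the first such $j$, or $j=s$ if there is none. Then $\nabla$ preserves $L_j$, and hence $\mu_1\leq\mu(L_j)+r\gamma\leq r\gamma$. Since $\deg L$ is bounded, all the $\mu_i$ are bounded.
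\hfill\qed

\section{Estimate of the Euler characteristic in the surface case}

\subsection{Statement}

We keep the setting of \S\ref{subsection;slopes}, with $n=2$. Then $L=V^{\DM}$ is locally free. The next proposition is the heart of the paper. Its proof is given in \S\ref{subsection;proof}, after the preparations in \S\ref{subsection;denominators}--\S\ref{subsection;ordered}.

\begin{prop}
\label{prop;surface}
The numbers $\chi(L)$ are bounded from below on $\cU$. Equivalently, by Riemann-Roch and Lemma {\rm\ref{lem;slope}}, so are the numbers $\int_X\ch_2(L)$.
\end{prop}

\subsection{Denominators of normal bases}
\label{subsection;denominators}

\subsubsection{Coordinates}

For each component $D$ of $H$, we fix rational functions $t$ and $u$ on $X$ such that $t$ is a uniformizer of $\cO_{X,D}$ and $u$ restricts to a non-constant function on $D$. We choose the identification with $F\ps{t}$ for which $u\in F$. At all but finitely many $p\in D$, the pair $(a,b)=(u-u(p),t)$ is a coordinate system in which $H=\{b=0\}$. We call the remaining points of $D$ \emph{special}. At each of them, we fix coordinates $(a,b)$ with $D=\{b=0\}$ and $H\subset\{ab=0\}$. At a crossing point of $H$, the two branches use the same pair in opposite orders. In all cases, we put $z=a_{|D}\in F$.

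At a special point we have a second expansion, in powers of $b$, for which $a$ lies in the coefficient field. Taylor's formula compares the two.
\begin{description}
 \item[(T)] The coefficient of $t^j$ is obtained from the coefficients of $b^i$ $(i\leq j)$ by fixed differential operators on $D$ with rational coefficients, and conversely.
\end{description}

For each $V\in\cU$ and $p\in H$, we choose a frame $\vv_p$ of $L$ at $p$. The connection matrix $A_p$ in this frame has entries in $\Omega^1_X(NH)_p$.

\subsubsection{Controlled matrices}

Fix $D$, and let $D'\to D$ be the smooth projective curve with function field $F'$. It depends on $V$. Below, $x$ is a point of $D'$, and $p$ is its image in $D$.

\begin{df}
Suppose given matrices $\phi_x=\sum_{j\geq j_0}\phi_{x,j}t^j$ over $F'\ls{t}$, of size at most $r$, for all $V\in\cU$ and $x\in D'$, with $j_0$ fixed. We call them controlled if, for each $j$, the number
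\[
 \sum_{x\in D'}\bigl(\text{order of the pole of $\phi_{x,j}$ at $x$}\bigr)
\]
is bounded independently of $V$. Here a regular matrix has a pole of order $0$. We use the same term for matrices of $1$-forms, whose coefficients are $1$-forms on $D'$ or functions times $dt$.
\hfill\qed
\end{df}

We need three remarks.
\begin{itemize}
 \item The $A_p$ are controlled. Indeed, their coefficients are regular at $p$ unless $p$ is special, and (T) bounds the poles at the special points.
 \item Control is preserved by sums, products, $t\del_t$ and $d$, and by inversion of matrices congruent to $1$ modulo $t$.
 \item A function $f\in F'$ which does not depend on $x$ is controlled exactly when its degree is bounded. In that case $1/f$ is controlled too, if $f\neq0$. Moreover, $f$ is controlled if it is an eigenvalue of every $\phi_x$, for controlled matrices $\phi_x$ over $F'$.
\end{itemize}

\begin{lem}
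\label{lem;control}
The elements $q$ are controlled. There are $g_x\in\GL_r(F'\ps{t})$ such that $\vv_pg_x$ is a normal basis, and $g_x$ and $g_x^{-1}$ are controlled.
\end{lem}
\pf
We follow the classical splitting algorithm and keep track of the divisions. Write $q=\sum_{j=1}^Nq_jt^{-j}$ and $q^{>\ell}=\sum_{j>\ell}q_jt^{-j}$. By descending induction on $\ell=N,\ldots,0$, we prove the following.
\begin{itemize}
 \item The $q^{>\ell}$ are controlled. After a change of frame which is controlled together with its inverse, $\vv_p$ is compatible with the decomposition of $W\ps{t}$ according to the values of $q^{>\ell}$.
\end{itemize}
This is trivial for $\ell=N$. Assume it for $\ell$, and consider one summand, of rank $s$. The matrix of $\vartheta-t\del_tq^{>\ell}$ on it is controlled and has the form $t^{-\ell}M$, with $M=\sum_{j\geq0}M_jt^j$.

If $\ell\geq1$, then $M_0$ is diagonalizable with eigenvalues $-\ell q_{\ell}$. If $\ell=0$, its eigenvalues are exponents. In both cases the eigenvalues do not depend on $x$. Hence they are controlled, and so are the inverses of their non-zero differences. It follows that the projectors $P_{\lambda}$ onto the generalized eigenspaces of $M_0$ are controlled. The lattice $\bigoplus_{\lambda}P_{\lambda}\cO_{D',x}^s$ contains $\cO_{D',x}^s$. Choosing bases of its summands gives a controlled change of frame with regular inverse, after which $M_0$ is block diagonal with one eigenvalue in each block.

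Let $\ell\geq1$. We look for $g=1+\sum_{j\geq1}g_jt^j$ and a block diagonal $M'=M_0+\sum_{j\geq1}M'_jt^j$ such that
\[
 Mg+t^{\ell+1}\del_tg=gM'.
\]
The coefficient of $t^j$ expresses $[M_0,g_j]-M'_j$ as a universal polynomial in $M_1,\ldots,M_j$ and the earlier $g_i$ and $M'_i$. We solve it with $g_j$ vanishing on the diagonal blocks, dividing only by differences of eigenvalues. So $g$ is controlled. The resulting decomposition is the one according to $q_{\ell}$, because no non-zero map commuting with $\vartheta$ exists between summands with different $q_{\ell}$. This completes the induction.

Finally let $\ell=0$. We solve the same equation with $M'=M_0$, that is,
\[
 (j+\ad M_0)g_j=-\sum_{i=1}^jM_ig_{j-i},\qquad g_0=1.
\]
The eigenvalues of $j+\ad M_0$ are non-zero complex numbers. So its inverse is a polynomial in $\ad M_0$ of degree less than $r^2$ with constant coefficients, and $g$ is controlled. The new basis vectors lie in the spaces $W_{q,\alpha}$.
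\hfill\qed

\subsubsection{Polar parts and projectors}

Put $\Lhat=L\otimes F\ps{t}$. Let $\Theta$ be the endomorphism-valued $1$-form whose matrix in a normal basis is $dQ+R\,dt/t$. For an exponent $\alpha$ along $D$, let $\pi_{\alpha}$ be the projector of $W\ps{t}$ onto $\bigoplus_qW_{q,\alpha}\ps{t}$. Both are independent of the normal basis and Galois invariant, hence defined over $F\ls{t}$. By (\ref{eq;normal}), $\nabla-\Theta$ is a connection on $\Lhat$ without pole along $t=0$, and it commutes with $\pi_{\alpha}$. By Lemma \ref{lem;control}, the matrices of $\Theta$ and $\pi_{\alpha}$ in the frames $\vv_p$ are controlled.

Let $G_{\alpha}$ be the subbundle of $L_{|D}$ whose generic fiber is the image of $\pi_{\alpha}$ modulo $t$. We put $n_{\alpha}=\deg G_{\alpha}$, omitting $D$ from the notation.

\subsection{Degrees of the subbundles}

\begin{lem}
\label{lem;degree}
There are constants $C_0,C_1,\ldots$, independent of $V$, such that
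\[
 \sum_{\alpha}n_{\alpha}\geq-C_0,
 \qquad
 m\,n_{\alpha}\leq-\chi(L)+C_m\quad(m\geq1).
\]
\end{lem}
\pf
Fix $k\geq1$. By (T) and the control of $\pi_{\alpha}$, there are integers $h_p\geq0$ $(p\in D)$ with bounded sum such that all the $a^{h_p}\pi_{\alpha}$ preserve $L_p/b^kL_p$. For $k=1$, this shows that $\bigoplus G_{\alpha}$ has bounded colength in $L_{|D}$. Since $\deg L_{|D}$ is bounded, we obtain the first inequality.

Let $L^{(k)}\subset L(kD)$ be the subsheaf of the sections which lie in $\Lhat+t^{-k}\pi_{\alpha}\Lhat$. Then $L^{(0)}=L$, and $L^{(k)}/L^{(k-1)}$ is a subsheaf of $G_{\alpha}(kD)$. Let $v\in L_p$ lift a section of $G_{\alpha}$, and choose $v'\in L_p$ congruent to $a^{h_p}\pi_{\alpha}v$ modulo $b^k$. Then $b^{-k}v'$ is a section of $L^{(k)}$ with the same image in $G_{\alpha}(kD)$ as $a^{h_p}b^{-k}v$. So this subsheaf has bounded colength. Summing over $k=1,\ldots,m$, we obtain
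\[
 \chi(L^{(m)})\geq\chi(L)+m\,n_{\alpha}-C_m',
\]
with $C'_m$ independent of $V$. On the other hand,
\[
 \chi(L^{(m)})\leq h^0(L(mD))+h^2(L)=h^0(L(mD))+h^0(L^{\vee}\otimes\Omega^2_X).
\]
The number of sections of a torsion-free sheaf is bounded in terms of its rank and $\mu_{\max}$ \cite[\S3.3]{Huybrechts-Lehn}. By Lemma \ref{lem;slope}, the right hand side is bounded for each $m$.
\hfill\qed

\subsection{Residues}

\subsubsection{A formula for $\ch_2$}

Let $k$ be a field of characteristic $0$, and put $e=r!$. The residue of a $2$-form $f\,\frac{dt}{t}\wedge\frac{dz}{z}$ over $k\ls{z^{1/e}}\ls{t}$ is the constant term of $f$. Exact forms have residue $0$. For matrices of $1$-forms we put
\[
 \pair{\phi}{\psi}=\Res\Tr(\phi\wedge\psi).
\]
This pairing is alternating and invariant under conjugation. It vanishes if neither argument has a pole in $t$. For $p\in D$, the residue is that of Parshin at the flag $(D,p)$. It is independent of the coordinates, so it may also be computed with $(a,b)$ in place of $(z,t)$.

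We recall the adelic expression for Chern numbers \cite{Parshin}, \cite[\S\S2--3]{Hubl-Yekutieli}. For every point $y$ of the scheme $X$, choose any connection $\nabla_y$ on the completion of $L$ at $y$. The differences $\nabla_y-\nabla_{y'}$ represent the Atiyah class in the adelic resolution. Taking the trace of its square gives
\[
 2\int_X\ch_2(L)=\varepsilon\sum_{p\in D}
 \Res\Tr\bigl((\nabla_X-\nabla_D)\wedge(\nabla_D-\nabla_p)\bigr).
\]
Here $\varepsilon$ is a universal sign, the sum is over all irreducible curves $D$ and their closed points, and $X$ and $D$ stand for their generic points.

We take $\nabla_y=\nabla$ for $y\notin H$, and $\nabla_D=\nabla-\Theta$ and $\nabla_p=\nabla-A_p$ on $H$. Writing $\Theta$ in the frame $\vv_p$, we obtain
\begin{equation}
\label{eq;ch2}
 2\int_X\ch_2(L)=\varepsilon\sum_{D\subset H}\sum_{p\in D}\pair{\Theta}{A_p}.
\end{equation}

\subsubsection{Variation of a local term}

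Let $\delta$ be a derivation of $k$. It acts on series and forms through their coefficients, and commutes with $d$ and $\Res$. Let $A$ be a matrix of $1$-forms over $k\ls{z^{1/e}}\ls{t}$ with $dA+A\wedge A=0$. Suppose that $g\in\GL_r\bigl(k\ls{z^{1/e}}\ps{t}\bigr)$ transforms it into a block diagonal matrix
\[
 A'=g^{-1}Ag+g^{-1}dg=\Theta'+B,\qquad\Theta'=dQ+R\,\frac{dt}{t}.
\]
We assume that $R$ and $B/dz$ are matrices over $k\ls{z^{1/e}}$. We also assume that, on the $j$-th block, $Q$ is scalar and $R_j-\alpha_j$ is nilpotent for some $\alpha_j\in k$. We put $\Theta=g\Theta'g^{-1}$, and let $\beta_j\in k$ be the coefficient of $dz/z$ in $\Tr B_j$.

\begin{lem}
\label{lem;variation}
We have $\delta\pair{\Theta}{A}+\pair{A}{\delta A}=2\sum_j\alpha_j\,\delta\beta_j$.
\end{lem}
\pf
Multiplying $g$ on the right by an invertible block diagonal matrix independent of $t$ preserves $\Theta$, and changes $\beta_j$ by a rational number. So we may assume that $R$ is in Jordan form. Then $R$ is constant, and integrability gives $[R,B]=0$.

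Put $\tau=g^{-1}dg$, $\eta=g^{-1}\delta g$ and $P=g^{-1}Ag=A'-\tau$. Note that $\tau$, $\eta$ and $B$ have no pole in $t$. From $g^{-1}(\delta A)g=\delta P+[\eta,P]$, we obtain
\[
 \pair{A}{\delta A}=\pair{P}{\delta P}-2\Res\Tr(\eta\,P\wedge P).
\]
We have $\delta\tau=d\eta+[\tau,\eta]$. Integrating by parts and using $dA'=-A'\wedge A'$, we find
\[
 \pair{A'}{\delta\tau}
 =-\Res\Tr\bigl(\eta\,(A'\wedge A'-A'\wedge\tau-\tau\wedge A')\bigr)
 =-\Res\Tr(\eta\,P\wedge P).
\]
Since $\pair{P}{\delta P}=\pair{A'}{\delta A'}-\pair{A'}{\delta\tau}+\pair{\delta A'}{\tau}$, it follows that
\[
 \pair{A}{\delta A}=\pair{A'}{\delta A'}+\delta\pair{A'}{\tau}.
\]
We also have $\pair{\Theta}{A}=\pair{\Theta'}{A'-\tau}=\pair{\Theta'}{B}-\pair{A'}{\tau}$. Hence $g$ disappears from the sum:
\[
 \delta\pair{\Theta}{A}+\pair{A}{\delta A}
 =\delta\pair{\Theta'}{B}+\pair{A'}{\delta A'}
 =\pair{\Theta'}{\delta\Theta'}+2\pair{\Theta'}{\delta B}.
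\]
The forms $R\,dt/t$, $\delta R\,dt/t$ and $\delta B$ are closed, and the product of an exact form with a closed form is exact. So the terms containing $Q$ contribute nothing, and the right hand side equals $2\pair{R\,dt/t}{\delta B}$. The nilpotent matrix $R_j-\alpha_j$ has entries $0$ and $1$ and commutes with $B_j$. Hence it commutes with $\delta B_j$, and $\Tr(R_j\,\delta B_j)=\alpha_j\Tr\delta B_j$.
\hfill\qed

\subsection{A lemma on ordered fields}
\label{subsection;ordered}

Let $\cR$ be an ordered field containing $\R$. An element is called finite if its absolute value is less than some real number, and infinitesimal if its absolute value is less than every positive real number. The finite elements form a valuation ring, whose maximal ideal consists of the infinitesimals.

\begin{lem}
\label{lem;ordered}
Let $c,n_1,\ldots,n_s,\rho_1,\ldots,\rho_s\in\cR$. Suppose that $c$ is not finite, that the $n_j/c$ are infinitesimal, and that the $\rho_j$ are finite. Then $\delta c\neq\sum\rho_j\,\delta n_j$ for some $\R$-linear derivation $\delta$ of $\cR$.
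\end{lem}
\pf
Otherwise $dc=\sum\rho_j\,dn_j$ in $\Omega^1_{\cR/\R}$. With $y=1/c$ and $y_j=n_j/c$, this reads
\[
 \frac{dy}{y}=\sum_j\rho_j'\,dy_j,\qquad
 \rho_j'=\frac{-\rho_j}{1-\sum_i\rho_iy_i}.
\]
Let $\cA$ be the normalization of the finitely generated algebra $\R[y,y_j,\rho'_j]$. Since the characteristic is $0$, the identity already holds over the fraction field of $\cA$. All elements of $\cA$ are finite, so $y$ is not a unit of $\cA$. Hence $y$ vanishes along a prime divisor of the normal variety $\Spec\cA$. Along it, the left hand side has a pole and the right hand side has none. This is a contradiction.
\hfill\qed

\subsection{Proof of Proposition \ref{prop;surface}}
\label{subsection;proof}

\subsubsection{Reduction to boundedly many points}

For $V\in\cU$ and $D\subset H$, let $Z_D\subset D$ consist of the special points and of the points $p$ at which the matrix of $\Theta$ in $\vv_p$ has a pole in the coefficient of some $t^j$ with $j\leq N$. Since $\Theta$ is controlled, the cardinality of $Z_D$ is bounded. If $p\notin Z_D$, then $\pair{\Theta}{A_p}=0$, and the connection induced by $\nabla-\Theta$ on $L_{|D}$ is regular at $p$. So is its restriction to the subbundle $G_{\alpha}$.

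For $p\in Z_D$, we choose $x$ over $p$, and expand the elements of $F'$ at $x$ in $\C\ls{z^{1/e}}$. We write the connection in the basis $\vv_pg_x$ as in (\ref{eq;normal}). Let $\beta_{p,\alpha}$ be the coefficient of $dz/z$ in the trace of $B$ on the blocks with exponent $\alpha$. If we used a local frame of $G_{\alpha}$ instead, these numbers would add up to $-n_{\alpha}$, by the residue theorem on $D$. Since $g_x^{\pm1}$ are controlled, the determinant comparing the two bases has bounded order at $x$. Hence
\begin{equation}
\label{eq;beta}
 n_{\alpha}+\sum_{p\in Z_D}\beta_{p,\alpha}
 \quad\text{is a bounded element of }\tfrac1e\Z .
\end{equation}

\subsubsection{Passage to an ultrapower}

Suppose that $c=-\chi(L)$ tends to $+\infty$ along a sequence $V_{\nu}$ in $\cU$. For each $\nu$, we enumerate the exponents, the blocks and the points of the $Z_D$. After passing to a subsequence, we may assume that the combinatorial data are independent of $\nu$: the numbers of these objects, the size and the label of the exponent of each block, and the labels of the special points.

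Let $\sR$ and $\sC=\sR(\sqrt{-1})$ be the ultrapowers of $\R$ and $\C$ for a non-principal ultrafilter on the set of indices $\nu$. Thus a sequence of numbers has a class in the field $\sC$, and $\sR$ is an ordered field. The class of a sequence with finitely many values lies in $\C$.

Consider a sequence in $\C\ls{z^{1/e}}\ls{t}$ with bounded pole order in $t$, such that the coefficient of each $t^j$ has bounded pole order in $z$. Taking the class of each coefficient, we obtain an element of $\sC\ls{z^{1/e}}\ls{t}$. This operation commutes with $d$ and $\Res$. It also respects products, because each coefficient of a product is a finite sum whose range is independent of $\nu$. By Lemma \ref{lem;control}, it applies to $A_p$, $g_x^{\pm1}$, $Q$, $R$ and $B$, for each labelled point $p$ of $Z_D$. We denote the classes by the same letters. They satisfy the assumptions of Lemma \ref{lem;variation} with $k=\sC$.

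\subsubsection{End of the proof}

Let $\delta$ be an $\R$-linear derivation of $\sR$, extended $\C$-linearly to $\sC$. We claim that
\begin{equation}
\label{eq;cancel}
 \sum_{D\subset H}\sum_{p\in Z_D}\pair{A_p}{\delta A_p}=0 .
\end{equation}
Indeed, $A_p$ is a matrix of forms over $\sC\ps{a,b}[1/h]$, where $h=b$ or $h=ab$ is the local equation of $H$. By (T), the passage from $(a,b)$ to $(z,t)$ commutes with taking classes and with $\delta$. So $\pair{A_p}{\delta A_p}$ is the coefficient of $\frac{db}{b}\wedge\frac{da}{a}$ in $\Tr(A_p\wedge\delta A_p)$. It vanishes if $h=b$. If $h=ab$, the two branches give opposite values. This proves (\ref{eq;cancel}).

We apply $\delta$ to (\ref{eq;ch2}), and use Lemma \ref{lem;variation}, (\ref{eq;cancel}) and (\ref{eq;beta}). The result is
\[
 \delta\int_X\ch_2(L)
 =\varepsilon\sum_{D,\alpha}\sum_{p\in Z_D}\alpha\,\delta\beta_{p,\alpha}
 =-\varepsilon\sum_{D,\alpha}\alpha\,\delta n_{\alpha}.
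\]
By Riemann-Roch and Lemma \ref{lem;slope}, the left hand side is $-\delta c$. Taking real parts, we obtain
\[
 \delta c=\sum_{D,\alpha}\varepsilon\re(\alpha)\,\delta n_{\alpha}
\]
for every $\delta$. The $\re(\alpha)$ are finite, and $c$ is not. By the second inequality of Lemma \ref{lem;degree}, $\limsup_{\nu}n_{\alpha}/c\leq0$ for each $\alpha$. By the first, it follows that $n_{\alpha}/c\to0$, so the classes $n_{\alpha}/c$ are infinitesimal. This contradicts Lemma \ref{lem;ordered}, and Proposition \ref{prop;surface} is proved.
\hfill\qed

\section{Boundedness as meromorphic objects}

\subsection{Bounded families of sheaves}

A class of coherent sheaves on a projective variety $X$ is bounded if its members occur among the fibers of one coherent sheaf on $S\times X$, for some variety $S$. By Kleiman's criterion, this holds exactly when the Castelnuovo-Mumford regularity is bounded above and only finitely many Hilbert polynomials occur \cite[\S1.7]{Huybrechts-Lehn}. The criterion shows that boundedness passes to direct summands. By generic flatness and Noetherian induction, it also passes to double duals, and to direct images under a fixed projective morphism.

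\begin{prop}[Maruyama \cite{Maruyama}; see also {\cite[Theorem 4.4]{Langer}}]
\label{prop;Maruyama}
On a smooth complex projective variety of dimension $n$ with an ample class $\omega$, a class of reflexive sheaves of rank $r$ is bounded under the following conditions.
\begin{itemize}
 \item The real class $c_1$ takes finitely many values, and $\mu_{\max}$ is bounded from above.
 \item If $n\geq2$, then $\int\ch_2\cdot\,\omega^{n-2}$ is bounded from below.
 \hfill\qed
\end{itemize}
\end{prop}

\subsection{Boundedness of the lattices}

\begin{prop}
\label{prop;lattices}
The sheaves $V^{\DM}$, for $(V,\nabla)\in\cC(X,H,r,\vm)$, form a bounded class.
\end{prop}

We may assume that the rank is exactly $r$. The proof has three steps.

\subsubsection{The unramified case}

We first treat the class $\cU$ of \S\ref{subsection;slopes}. By Lemma \ref{lem;slope} and Proposition \ref{prop;Maruyama}, it suffices to show, for $n\geq2$, that $\int_X\ch_2(L_{\nu})\,\omega^{n-2}$ is bounded from below along every sequence $V_{\nu}$ in $\cU$, where $L_{\nu}=V_{\nu}^{\DM}$.

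Let $Y$ be the intersection of $n-2$ very general hyperplane sections. Then $H\cap Y$ is simple normal crossing on the smooth surface $Y$. The reflexive sheaves $L_{\nu}$ are locally free outside codimension $3$, hence along $Y$. For each $\nu$ and $D$, a normal basis is related to a frame of $L_{\nu}$ by a matrix over $F'\ps{t}$. These matrices, their inverses and the matrices (\ref{eq;normal}) have countably many coefficients in all. Over the generic points of $D\cap Y$, we may therefore assume that all these coefficients are regular, that $F'/F$ is \'etale, and that the frames and the coordinates defining $F\ps{t}$ remain frames and coordinates.

Then the decompositions $\bigoplus\Lhat_q$ restrict to $Y$. So $V_{\nu|Y}$ is unramified, and its Deligne-Malgrange lattice is $L_{\nu|Y}$ by the uniqueness in (F1). Proposition \ref{prop;surface} applied to $Y$ gives the required bound.

\subsubsection{The general complex case}

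By resolution of singularities and Kawamata's covering lemma \cite[Proposition 4.1.12]{Lazarsfeld}, there is a generically finite surjection $f:\widetilde X\to X$ with the following properties: $\widetilde X$ is smooth and projective, $\widetilde H=f^{-1}(H)$ is simple normal crossing, and the ramification index along every component of $\widetilde H$ over its image in the resolution is $r!$. This $f$ does not depend on $V$. By (F1), every $f^{\ast}V$ is unramified along $\widetilde H$.

We check that the pole orders stay bounded. Let $\cT$ be the reflexive extension of $\Omega_{\vm}^{\vee}$ to $X$. By Lemma \ref{lem;pole} and reflexivity, $V^{\DM}$ is stable under $\cT$. For a component $D$ of $\widetilde H$ with uniformizer $t$, choose generically independent sections $\xi_1,\ldots,\xi_n$ of $\cT$ near the image of the generic point of $D$. For a large $k$, independent of $V$, the vector fields $t^k\xi_i$ are regular along $D$. They then preserve the lattice $\cO_{\widetilde X,D}\cdot V^{\DM}$. By Lemma \ref{lem;pole}, all the $f^{\ast}V$ belong to the class $\cU$ for $(\widetilde X,\widetilde H)$ and a fixed $N$.

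Thus the sheaves $\widetilde L=(f^{\ast}V)^{\DM}$ form a bounded class, and so do the sheaves $(f_{\ast}\widetilde L)^{\vee\vee}$. Outside codimension $2$ in $X$ the map $f$ is finite, and there the inclusion and the trace give maps $V^{\DM}\to f_{\ast}\widetilde L\to V^{\DM}$ whose composite is $\deg f$. Hence $V^{\DM}$ is a direct summand of $(f_{\ast}\widetilde L)^{\vee\vee}$, which proves the proposition over $\C$.

\subsubsection{Change of base fields}
\label{subsection;field}

Let $\K$ be arbitrary again. We fix a countable algebraically closed field of definition $k_0$ of $(X,H)$, with an embedding into $\C$. A given $(V,\nabla)$, together with a lattice as in the definition of $\cC(X,H,r,\vm)$, is defined over a countable algebraically closed field $k_1\supset k_0$. We extend the embedding to $k_1$. The formal decomposition is defined over $k_1$, so the Deligne-Malgrange lattice of $V_{\C}$ descends to $k_1$. As in \cite{Mochizuki}, $V^{\DM}$ means its extension to $\K$, which depends on these choices. Regularity and Hilbert polynomials are unchanged by field extensions. Hence Proposition \ref{prop;lattices} follows from the complex case and Kleiman's criterion.
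\hfill\qed

\subsection{Proof of Theorem \ref{thm;mero}}

Take a coherent sheaf $E$ on $S\times X$ having all the $V^{\DM}$ among its fibers. We stratify $S$ by smooth varieties and discard the strata on which no $V^{\DM}$ occurs. In this way we arrange that $E$ is flat with reflexive fibers, and locally free on $S\times(X\setminus H)$. Extend $\Omega_{\vm}$ reflexively to $X$. We may also arrange that $G=(E\otimes\Omega_{\vm})^{\vee\vee}$ is flat, with fibers $(E_s\otimes\Omega_{\vm})^{\vee\vee}$.

Pushing out the sequence of relative $1$-jets of $E$ along $E\otimes\Omega^1_X\to G$, we obtain an extension $0\to G\to P\to E\to0$ of $S$-flat sheaves. Its splittings over $s$ are the connections $E_s\to E_s\otimes\Omega_{\vm}$ on $X^{\circ}$. Homomorphisms from a coherent sheaf to an $S$-flat coherent sheaf on $S\times X$ are represented by a scheme of finite type over $S$ \cite[7.7.8]{EGA}. Hence so are the splittings, and the integrable ones form a closed subset.

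We replace $S$ by the disjoint union of the strata of a smooth stratification of this subset. The pull back of $E$ is flat over a smooth base with reflexive fibers, hence reflexive. It carries the universal connection. By Lemma \ref{lem;pole}, each $(V^{\DM},\nabla)$ occurs as a fiber.
\hfill\qed

\section{Boundedness as $\cD$-modules}
\label{section;D}

\subsection{Statement}

Let $Y$ be a smooth variety. We call a class of $\cD_Y$-modules \emph{bounded} if its members occur among the fibers of one coherent $\cD_{S\times Y/S}$-module.

Let $U$ be a smooth affine variety of pure dimension $d$, and let $B\subset\cD(U)$ be a finite dimensional subspace which contains $1$ and generates the algebra.

\begin{df}
A class of $\cD(U)$-modules has bounded growth if there is a constant $C$ such that
\[
 \limsup_{k\to\infty}\ k^{-d}\dim(B^kM_0)\leq C
\]
for every finite dimensional subspace $M_0$ of every member.
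\hfill\qed
\end{df}

The condition does not depend on $B$, because any other choice lies in a power of $B$. We prove the following criterion in \S\ref{subsection;criterion}.

\begin{prop}
\label{prop;criterion}
Let $X$ be smooth and projective. A class of quasi-coherent $\cD_X$-modules $M$ is bounded if, for each effective ample divisor $D$, the modules $M(X\setminus D)$ have bounded growth.
\end{prop}

\subsection{Modules over Weyl algebras}
\label{subsection;Weyl}

\begin{prop}
\label{prop;Weyl}
A class of $\cD(\Aff^m)$-modules with bounded growth is bounded.
\end{prop}
\pf
Let $B$ be spanned by $1$, the $x_i$ and the $\del_i$, and let $M$ be a member. Its finitely generated submodules are holonomic, of multiplicity at most $m!\,C$ for the Bernstein filtration. Multiplicity is additive, and it is a positive integer for a non-zero holonomic module \cite{Bernstein}. So $M$ is generated by a finite dimensional subspace $M_0$. Put $M_k=B^kM_0$. The support of $\Gr M$ is a cone in $\Aff^{2m}$ of dimension at most $m$.

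In the Lagrangian Grassmannian, the subspaces containing a given line form a subvariety of codimension $m$. The lines in our cone form a family of dimension at most $m-1$. Hence a general Lagrangian subspace meets the cone at most in $0$. The group $\Sp_{2m}$ acts on $\cD(\Aff^m)$ preserving $B$, and it is transitive on Lagrangian subspaces. After twisting $M$ by one of its elements, we may assume that the subspace is $\{x_1=\cdots=x_m=0\}$.

Then $\Gr M$ is finite over $\K[x_1,\ldots,x_m]$, and so is $M$. Thus $M$ is a flat bundle on $\Aff^m$, of rank at most $m!\,C$. The Rees module $\bigoplus M_kh^k$ is finite over $\K[h,x_1h,\ldots,x_mh]$, and so defines a lattice $L$ of $M$ on $\PP^m$. Let $H_{\infty}$ be the hyperplane at infinity. From $\del_iM_k\subset M_{k+1}$ we obtain $\del_iL\subset L(H_{\infty})$ and $x_j\del_iL\subset L(2H_{\infty})$. These vector fields generate the sheaf of logarithmic vector fields. Hence the twisted modules lie in $\cC(\PP^m,H_{\infty},r,2)$ for a fixed $r$.

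We restrict the family of Theorem \ref{thm;mero} to $S\times\Aff^m$. It is coherent over $\cO$, and a fortiori over the relative differential operators. Twisting it by the universal element of $\Sp_{2m}$ gives the required family over $S\times\Sp_{2m}$.
\hfill\qed

\subsection{Preliminaries}

\subsubsection{Functoriality of bounded growth}

\begin{lem}
\label{lem;growth}
For smooth affine varieties, the following holds.
\begin{itemize}
 \item[(i)] Bounded growth passes to affine open subsets, and can be checked on a finite affine open covering.
 \item[(ii)] It is preserved by the pull back along $U\times\Aff^{\ell}\to U$.
 \item[(iii)] It is preserved by the direct image $i_{\dagger}$ along a closed embedding $i:Z\to U$.
\end{itemize}
\end{lem}
\pf
(i) If $U=\bigcup U_j$, then $M$ embeds into $\bigoplus M(U_j)$, and we may choose the generating space for $U_j$ to contain $B$. This gives the second assertion, and reduces the first to the open sets $\{f\neq0\}$. Take $B$ spanned by functions and vector fields. By the Leibniz rule, there is a constant $\kappa$, depending only on $B$ and $f$, such that
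\[
 (B+\K f^{-1})\cdot f^{-k}B^jM_0\subset f^{-k-1}B^{j+\kappa}M_0
\]
for all $j$ and $k$. The claim follows.

(ii) The pull back is $M\otimes\K[y_1,\ldots,y_{\ell}]$. Products of $k$ generators send $M_0\otimes\K[y]_{\leq j}$ into $B^kM_0\otimes\K[y]_{\leq j+k}$.

(iii) By (i), we may assume that $U$ has \'etale coordinates $(x,w_1,\ldots,w_s)$ with $Z=\{w=0\}$. Then $i_{\dagger}M=\bigoplus_{\beta}\del_w^{\beta}\otimes M$, and a function $f$ acts by
\[
 f\cdot(\del_w^{\beta}\otimes v)
 =\sum_{\gamma\leq\beta}(-1)^{|\gamma|}\binom{\beta}{\gamma}\,
 \del_w^{\beta-\gamma}\otimes(\del_w^{\gamma}f)_{|Z}\,v .
\]
Let $B$ be spanned by $1$, the coordinate vector fields, and finitely many generators $f$ of $\cO(U)$. Each derivation raises the degree in these generators by a bounded amount. So we can choose the generating space $B_Z$ for $Z$ to contain the $\del_x$, and such that $(\del_w^{\gamma}f)_{|Z}\in B_Z^{|\gamma|+1}$ for all $\gamma$ and all generators $f$. The spaces
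\[
 N_k=\bigoplus_{|\beta|\leq k}\del_w^{\beta}\otimes B_Z^{k-|\beta|}M_0
\]
satisfy $BN_k\subset N_{k+1}$ and $\dim N_k\leq(k+1)^s\dim B_Z^kM_0$. Every finite dimensional subspace of $i_{\dagger}M$ lies in some $N_k$, for a suitable $M_0$.
\hfill\qed

\subsubsection{Refinements of parameter spaces}

Let $\cN$ be a coherent $\cD_{S\times Y/S}$-module, and let $S_0$ be a set of points of $S$. By \emph{refining} $S$ we mean replacing it by the disjoint union of finitely many smooth affine locally closed subsets which cover $S_0$.

\begin{lem}
\label{lem;refine}
By refining $S$, we can make $\cN$ flat over $S$ and arrange the following.
\begin{itemize}
 \item[(i)] If a given function on $Y$ acts locally nilpotently on $\cN_s$ for all $s\in S_0$, then it does so on $\cN$.
 \item[(ii)] If a given cycle $\Lambda$ dominates $\CC(\cN_s)$ for all $s\in S_0$, then it does so for all $s\in S$.
\end{itemize}
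\end{lem}
\pf
By Noetherian induction, we may assume that $S$ is integral and $S_0$ is dense, and it is enough to treat a non-empty open subset of $S$. Choose a good filtration of $\cN$. By generic flatness, we may assume that $\Gr\cN$ is flat over $S$. Then $\cN$ is flat, and $(\Gr\cN)_s=\Gr(\cN_s)$.

Suppose that a closed set $Z\subset T^{\ast}Y$ contains $\Ch(\cN_s)$ for all $s\in S_0$. The image of $\Ch(\cN)\setminus(S\times Z)$ in $S$ is constructible and misses $S_0$. So it is empty after shrinking $S$. For (i), we take for $Z$ the zero set of the function. For (ii), we take the support of $\Lambda$, and shrink $S$ further so that the multiplicities of $(\Gr\cN)_s$ along its components are constant.
\hfill\qed

\subsection{Proof of Proposition \ref{prop;criterion}}
\label{subsection;criterion}

Embed $X$ in $\PP^{\ell}$, not inside a hyperplane. Following Jouanolou \cite{Jouanolou}, let $J$ be the variety of idempotent matrices of size $\ell+1$ and rank $1$ whose image is a point of $X$. We have a closed embedding $i:J\to\Aff^m$, with $m=(\ell+1)^2$, and a projection $\pi:J\to X$. Over each standard affine chart $U_j$ of $X$, the map $\pi$ is the projection $U_j\times\Aff^{\ell}\to U_j$. We write $y_1,\ldots,y_{\ell}$ for the coordinates of the fiber.

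By Lemma \ref{lem;growth}, the modules $i_{\dagger}\pi^{\ast}M$ have bounded growth. By Proposition \ref{prop;Weyl}, they are fibers of a coherent $\cD_{S\times\Aff^m/S}$-module $\cN$. Let $S_0$ be the set of points at which they occur. It remains to undo $i_{\dagger}$ and $\pi^{\ast}$ in this family.

Both steps rest on one fact. If operators $w$ and $\del$ on a $\Q$-vector space $N$ satisfy $[\del,w]=\pm1$, and $w$ is locally nilpotent, then
\begin{equation}
\label{eq;Kashiwara}
 N=\Q[\del]\otimes\Ker w .
\end{equation}
This is the computation behind Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT}. The equivalence therefore holds relative to $S$, compatibly with restriction to fibers.

By Lemma \ref{lem;refine}, we may assume that generators of the ideal of $J$ act locally nilpotently on $\cN$. Then $\cN=i_{\dagger}\cN'$ for a coherent $\cD_{S\times J/S}$-module $\cN'$, whose fibers over $S_0$ are the modules $\pi^{\ast}M$.

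Over $U_j$, the operators $\del_{y_k}$ act locally nilpotently on these fibers. The Fourier transform in $y$ is an automorphism of $\cD(U_j\times\Aff^{\ell})$ which turns them into functions. So, by Lemma \ref{lem;refine} again, we may assume that they act locally nilpotently on $\cN'$, for every $j$. Let $\cM\subset\pi_{\ast}\cN'$ be the subsheaf killed by the vector fields tangent to the fibers of $\pi$. It is a $\cD_{S\times X/S}$-module, on which a vector field of $X$ acts through any lift. By (\ref{eq;Kashiwara}), $\cN'=\cM\otimes\K[y]$ over $U_j$. Hence $\cN'=\pi^{\ast}\cM$, and $\cM$ is coherent.

For $s\in S_0$, we thus have $\pi^{\ast}\cM_s\simeq\pi^{\ast}M$ for the corresponding member $M$. Taking the kernel of the same vector fields, we obtain $\cM_s\simeq M$.
\hfill\qed

\subsection{Proofs of Theorem \ref{thm;D} and Theorem \ref{thm;CC}}

Let $n=\dim X$, let $D$ be an effective ample divisor, and put $U=X\setminus D$. By Proposition \ref{prop;criterion} and Lemma \ref{lem;refine}, it is enough to check bounded growth on $U$. For this it suffices to exhaust each $M(U)$ by increasing subspaces $N_k$ such that $BN_k\subset N_{k+\kappa}$ for all $k$, and $\dim N_k\leq Ck^n$ for large $k$, with $\kappa$ and $C$ independent of $M$. We take $B$ spanned by functions and vector fields.

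\subsubsection{Meromorphic flat bundles}

For $V\in\cC(X,H,r,\vm)$, put $L=V^{\DM}$ and $N_k=H^0\bigl(X,L(k(D+H))\bigr)$. By Lemma \ref{lem;pole}, we have $BN_k\subset N_{k+\kappa}$, where $\kappa$ depends only on $\vm$ and on the poles of $B$ along $D$. There is an injection $L\subset\cO_X(jD)^{\oplus r}$ for some $j$ depending on $V$. For $k\geq j$, we obtain
\[
 \dim N_k\leq r\,h^0\bigl(\cO_X(2k(D+H))\bigr)\leq Ck^n .
\]
This proves Theorem \ref{thm;D}.
\hfill\qed

\subsubsection{Dominated characteristic cycles}

Let $P$ be the projective completion of $T^{\ast}X$. Replacing $D$ by a multiple, we may assume that $\cL=\cO_P(1)\otimes\cO_X(D)$ is ample on $P$. Let $M$ be holonomic with $\CC(M)\leq\Lambda$, and choose a good filtration $M_{\bullet}$. Let $N_k$ be the image of $H^0(X,M_k(kD))$ in $M(U)$. By the Leibniz rule, $BN_k\subset N_{k+\kappa}$ with $\kappa$ depending only on $B$ and $D$.

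The graded module $\bigoplus_k\bigoplus_{j\leq k}\Gr_jM$ defines a coherent sheaf $\cG$ on $P$, whose cycle is the closure of $\CC(M)$. For large $k$, we have
\[
 \dim N_k\leq\sum_{j\leq k}h^0\bigl((\Gr_jM)(kD)\bigr)=h^0(P,\cG\otimes\cL^k).
\]
The right hand side is at most $(\cL^n\cdot\overline{\Lambda})\,k^n/n!+O(k^{n-1})$. This proves Theorem \ref{thm;CC}.
\hfill\qed

\end{document}
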